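\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\A{{\mathcal A}}
\newcommand\B{{\mathcal B}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\cL{{\mathcal L}}
\newcommand\cK{{\mathcal K}}
\newcommand\cN{{\mathcal N}}
\newcommand\cH{{\mathcal H}}
\newcommand\cJ{{\mathcal J}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\Zh{{\widehat{\mathbb Z}}}
\newcommand\M{{\mathbb M}}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\HH{{\mathbf H}}
\newcommand\II{{\mathbf I}}
\newcommand\bv{{\mathbf v}}
\newcommand\bw{{\mathbf w}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\begin{document}

\title{Small gaps in product sequences of positive density}
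\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_1<b_2<\dots$ be the products of two elements of a sequence $\A$ of
lower density greater than $\alpha$. In connection with a problem of
S\'ark\"ozy, we show that $b_{n+1}-b_n\ll\alpha^{-2}(\log(2/\alpha))^{C}$
infinitely often. This is best possible apart from the logarithm, and it is
smaller than any bound that follows from counting the quotients $a/a'$.

We also show that $b_{n+t}-b_n\ll_\epsilon(t\alpha^{-2})^{1+\epsilon}$
infinitely often, and that here the loss cannot be reduced to a power of a
logarithm.
\end{abstract}
\maketitle

\section{Introduction}

For a sequence $\A$ of positive integers we write $\underline d(\A)$,
$\overline d(\A)$ and $d^*(\A)$ for its lower, upper and upper Banach
densities, and
$$\overline d_{\log}(\A)=\limsup_{N\to\infty}\frac1{\log N}
\sum_{a\in\A,\ a\le N}\frac1a$$
for its upper logarithmic density. Thus
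$\underline d\le\overline d_{\log}\le\overline d\le d^*$. Let
$\B=\A\cdot\A=\{b_1<b_2<\dots\}$. Problem 22 of S\'ark\"ozy \cite{sarkozy} is
the first half of the following question.

\begin{question}\label{q1}
Does $\underline d(\A)>\alpha$ imply $\liminf(b_{n+1}-b_n)\le c(\alpha)$ for
some finite $c(\alpha)$? If so, how small can $c(\alpha)$ be?
\end{question}

The multiples of a fixed integer show that $c(\alpha)\gg\alpha^{-2}$. B\'erczi
\cite{berczi} obtained $c(\alpha)\ll\alpha^{-4}$ and S\'andor \cite{sandor}
obtained $c(\alpha)\ll\alpha^{-3}$. Cilleruelo and L\^e \cite{cl} showed that
under the hypothesis $d^*(\A)>\alpha$ the correct order is $\alpha^{-3}$, and
that it is $t^2\alpha^{-4}$ for the gaps $b_{n+t}-b_n$ with $t\ge2$. For
asymptotic densities they proposed to count the quotients $a/a'$ of a set of
$\alpha N$ integers in $[1,N]$ and then apply the pigeonhole principle. In this
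way Cilleruelo, Ramana and Ramar\'e \cite{crr} found gaps of size
$O_\epsilon(\alpha^{-2-\epsilon})$ whenever $\overline d(\A)>\alpha$.
Shteinikov \cite{sht} refined their count of quotients, and with it the bound
for gaps.

This method has a limit. As was discovered in \cite{crr}, there may be far fewer
than $\alpha^2N^2$ quotients. The loss can be as large as
\begin{equation}\label{loss}
\exp\Big(c\,\frac{\log(1/\alpha)}{\log\log(1/\alpha)}\Big)
\end{equation}
with an absolute $c>0$ (see the proof of Theorem \ref{t3}). Our main result
passes this limit and determines $c(\alpha)$ up to a power of the logarithm.

\begin{theorem}\label{t1}
There is an absolute constant $C$ such that, if $0<\alpha<1$ and
$\overline d_{\log}(\A)>\alpha$, then
$$b_{n+1}-b_n\ll\alpha^{-2}\big(\log(2/\alpha)\big)^{C}$$
for infinitely many $n$. In particular this holds if $\underline d(\A)>\alpha$.
\end{theorem}

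We have not been able to remove the logarithm, nor to replace
$\overline d_{\log}$ by $\overline d$. For longer gaps we show that, once
Banach density is replaced by upper density, the bound $t^2\alpha^{-4}$ of
\cite{cl} drops almost to its square root. The case $t=1$ is the bound of
\cite{crr}.

\begin{theorem}\label{t2}
If $0<\alpha<1$, $t\ge1$, $\epsilon>0$ and $\overline d(\A)>\alpha$, then
$$b_{n+t}-b_n\ll_\epsilon t(\log 2t)^{C(\epsilon)}\alpha^{-2-\epsilon}$$
for infinitely many $n$.
\end{theorem}

The factor \eqref{loss}, absent from Theorem \ref{t1}, does occur for suitable
$t$.

\begin{theorem}\label{t3}
For some arbitrarily small $\alpha$ there are $t\le1/\alpha$ and a periodic
sequence $\A$ of density greater than $\alpha$ such that, for every $n$,
$$b_{n+t}-b_n\ge t\alpha^{-2}
\exp\Big(c\,\frac{\log(1/\alpha)}{\log\log(1/\alpha)}\Big).$$
\end{theorem}

Theorem \ref{t1} comes from two inequalities. The first (Lemma \ref{cluster})
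is a weighted pigeonhole argument in the spirit of \cite{maynard}. It is strong
when $\A$ is sparse among the integers with given small prime factors. The
second (Lemma \ref{local}) is strong in the opposite case. To prove it we
transfer the equation $ab'-a'b=l$, with all four variables in $\A$, to the
profinite integers, where Burgess's estimate applies.

The use of the Cauchy--Schwarz inequality in this transfer, to trade a fixed
determinant for an average over determinants, is adapted from \cite{oai}, where
random splittings into divisors are also used. The aim of replacing a fixed
shift by an average goes back to Tao \cite{tao}. We combine the two
inequalities one prime at a time by means of entropy, guided by the work on
common divisors in \cite{km,gw}. No results of these papers are assumed.

\textbf{Notation.} Implied constants are absolute unless we say otherwise. We
give $\Zh=\prod_p\Z_p$ its Haar probability measure. The function $\tau_k$ is
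the $k$-fold divisor function, $e(x)=e^{2\pi ix}$, and $\hgt(x/y)=xy$ for
coprime $x,y\in\N$. Entropy and mutual information are $\HH$ and $\II$. We
often use Gibbs' inequality
\begin{equation}\label{gibbs}
\HH(X)+\E\log w(X)\le\log\sum_xw(x)\qquad(w\ge0)
\end{equation}
and its special case, for integer valued $Z$,
\begin{equation}\label{geo}
\HH(Z)\le\E|Z|\,\log y+\frac2{y-1}\qquad(y>1).
\end{equation}

\section{Proof of the results}

\subsection*{Local densities}
Take a sequence of windows $(X,Y]$ with $Y\le X^2$ and $Y/X\to\infty$. For
bounded $F$ put
$$\M F=\M_nF(n)=\lim\frac1{\log(Y/X)}\sum_{X<n\le Y}\frac{F(n)}n,$$
the limit being along a nonprincipal ultrafilter. For a real variable we use an
integral instead of the sum. A fixed shift or dilation of the windows does not
change $\M$. For functions of $(a,b)\in\N^2$ we put $\M=\M_a\M_b$, so that $b$
tends to infinity first. A bounded $F$ on $\N$ has a \emph{local density}: the
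function in $L^\infty(\Zh)$ whose integral over each residue class $C$ is
$\M(F1_C)$. We write $f$ for the local density of $1_\A$.

\begin{lemma}\label{windows}
If $\overline d_{\log}(\A)>\alpha$, the windows can be chosen so that
$\int f>\alpha$ and, for every residue class $C$,
$$\lim_{S\to\infty}\M_s\Big|\frac1{\log S}
\sum_{a\in\A\cap C,\ s<a\le sS}\frac1a-\int_Cf\Big|=0.$$
\end{lemma}

\begin{proof}
The set $\mathcal F$ of all $f$ arising from sequences of windows is weak-$*$
compact, by a diagonal argument. Cutting $[1,N]$ at the points $N^{2^{-i}}$
shows that some member has integral greater than $\alpha$. List the residue
classes as $C_1,C_2,\dots$. Among the members of largest integral choose $f$
maximizing the strictly convex function $\sum_i2^{-i}(\int_{C_i}f)^2$. As
$S\to\infty$, any limit of the joint law of the averages over $(s,sS]$ is
carried by $\mathcal F$ and has barycentre $f$. By the choice of $f$ it is the
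point mass at $f$.
\end{proof}

We fix these windows. Let $H\ge4/\alpha$ be a large integer, and put
$$z=H^{10},\qquad\varpi=\prod_{p\le z}(1-1/p),\qquad\cL=\log\log H.$$
The \emph{type} of $a\in\Zh$ is $\prod_{p\le z}p^{v_p(a)}$. The elements of
type $u$ have measure $\varpi/u$. Let $\delta(u)$ be the mean of $f$ on them.
Choose a finite set $\cT$ of types, all with $\delta(u)\ge1/H$, such that
$\alpha_0=\sum_{u\in\cT}\varpi\delta(u)/u\ge\alpha/2$. Let $u,v$ be independent
random elements of $\cT$ with law $\varpi\delta(u)/(u\alpha_0)$, and put
$\Delta=\E\log(1/\delta(u))\ge0$. Then
\begin{equation}\label{alpha}
2\log(1/\alpha_0)=2\Delta+\E\log uv-\HH(u,v)+O(\cL).
\end{equation}

\begin{lemma}\label{equi}
Let $K=\prod_pK_p\subset\Zh$ be open, each $K_p$ being a residue class or
$\Z_p^\times$. Let $|g|\le1$ on $K$, and let $g[C]$ denote the mean of $g$ on
$K\cap C$. Let $y$ be a random positive integer and, on an event $E$, let $c$
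be a random class modulo $y$ which meets $K$. Then
$$\Big(\E\,1_E\big|g[c]-g[K]\big|\Big)^2\le
\sum_{d>1}d\,\PP(d\mid y)\max_r\PP(E,\ d\mid y,\ c\equiv r\bmod d).$$
\end{lemma}

\begin{proof}
There is an orthogonal decomposition $g=\sum_dg_d$, with $g_d$ periodic modulo
$d$, such that $g[c]=\sum_{d\mid y}g_d(c)$. A class modulo $d$ which meets $K$
has relative measure at least $1/d$, so
$\sum_{r\bmod d}|g_d(r)|^2\le d\|g_d\|_2^2$. Apply the Cauchy--Schwarz
inequality to each $\E1_E1_{d\mid y}|g_d(c)|$, and then to the sum over $d$.
\end{proof}

\begin{lemma}\label{cluster}
If $b_{n+t}-b_n\ge H$ for all large $n$, then
$$\log(\alpha^2H/t)\le-\Delta+\HH(u\mid uv)+O(\cL).$$
\end{lemma}

\begin{proof}
For each $w\in\cT\cdot\cT$ fix a factorization into two elements of $\cT$ for
which the value of $\delta$ at the second factor is largest, and call this
value $\delta^*(w)$. By \eqref{gibbs} for the variable $uv$ and \eqref{alpha},
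it is enough to prove
\begin{equation}\label{packing}
H\sum_w\frac{\varpi\delta^*(w)}w\le t+1.
\end{equation}

Let $Q$ be a sufficiently high power of $\prod_{p\le z}p$. For each $u\in\cT$
fix a reduced class $r_u\bmod Q$ such that $f$ has mean at least $1/H$ on
$ur_u\bmod uQ$. Fix $N_0\bmod Q$. We consider only those $i\in[1,H]$ for which
the type of $N_0+i$ lies in $\cT\cdot\cT$, and write $u_iv_i$ for its chosen
factorization.

Take a window $(X,Y]$ far out along the ultrafilter. Choose independent
integers $x_i\equiv r_{u_i}\pmod Q$ with $u_ix_i\in\A\cap(X,Y]$, with
probabilities proportional to $1/x_i$. For $(d,Q)=1$,
$$\PP(x_i\equiv r\bmod d)\le2H/d+O_Q(1/X),\qquad\PP(d\mid x_i)\ll_Q1/d.$$
So the event $E$ that the $x_i$ are pairwise coprime has probability
$1-O(H^4/z)$. On $E$, let $N$ run through the solutions of
$N\equiv N_0\pmod Q$ and $N\equiv-i\pmod{x_i}$ for all $i$. The integer
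$(N+i)/(u_ix_i)$ then runs through the intersection of the class
$C_i=r_{u_i}^{-1}(N_0+i)/u_i$ modulo $Q/u_i$ with a class $c_i$ modulo
$y_i=\prod_{j\ne i}x_j$, given by $u_ix_ic_i\equiv i-j\pmod{x_j}$. If it lies
in $\A$, then $N+i\in\B$. Hence
\begin{equation}\label{crt}
\sum_if[C_i\cap c_i]\le t.
\end{equation}

We apply Lemma \ref{equi} with $K=C_i$. Only moduli $d$ with all prime factors
above $z$ occur. Given the $x_j$ with $j\ne i$, the class $c_i\bmod d$
determines $x_i\bmod d$. For $d\le\sqrt X$, summing over the ways of
distributing $d$ among the $x_j$ gives
$\PP(d\mid y_i)\le(3H^2)^{\Omega(d)}/d\le d^{-3/4}$. These $d$ contribute
$O(Hz^{-1/2})$. The others contribute
$$\ll_Q\sum_{\sqrt X<d\le X^{2H}}\frac{\tau_H(d)^2}{d^2}\Big(1+\frac dX\Big)
=o(1).$$
Taking expectations in \eqref{crt} we get
$\sum_if[C_i]\le t+O(H^{3/2}z^{-1/4})\le t+1$. Now average over $N_0$. Given
the type of $N_0+i$, the class $C_i$ is uniform among the classes of type
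$v_i$, and \eqref{packing} follows.
\end{proof}

\subsection*{The determinant equation}
We begin with an estimate for a twisted Hooley function, of the kind studied in
\cite{ht}.

\begin{lemma}\label{hooley}
Fix $z_1\ge2$, $\eta>0$ and a nonprincipal Dirichlet character $\psi$. Let
$\cN$ be the set of positive integers with all prime factors in $(z_1,P]$. Then
$$\sum_{k\in\cN}\frac1k\int_\R\Big|\sum_{x\mid k,\ s<\log x\le s+\eta}
\psi(x)\Big|\,ds\ll_{z_1,\eta,\psi}(\log P)^{23/12}.$$
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and Plancherel's theorem, the square of the
left side is
$$\ll\sum_{k\in\cN}\frac{(3/2)^{\Omega(k)}(\log k+\eta)}k\cdot
\int_\R\sum_{k\in\cN}\frac{(2/3)^{\Omega(k)}}k
\Big|\sum_{x\mid k}\psi(x)x^{i\xi}\Big|^2\frac{d\xi}{1+\xi^2}.$$
The first factor is $\ll(\log P)^{5/2}$. The sum in the second is an Euler
product of size $\ll(\log P)^{4/3}|L(1+1/\log P-i\xi,\psi)|^{4/3}$, and the
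$L$-value is $\ll\log(2+|\xi|)$.
\end{proof}

For $\bw=(a,b)$ and $\bw'=(a',b')$ in $\N^2$ put $\tau(\bw,\bw')=a'/a$. Let
$\Lambda\subset\Z^2$ be a lattice of index $l$, so that $l\Z^2\subset\Lambda$.
Let $V$ be the set of vectors in $\N^2$ which are primitive elements of
$\Lambda$, let $\overline V$ be its closure in $\Zh^2$, and put
$$\Phi=1_{V\cap(\A\times\A)},\qquad[\bw,\bw']=\det(\bw,\bw')/l.$$
If $\bw,\bw'\in V$ and $[\bw,\bw']=j\ne0$, there is a unique unit
$\lambda=\lambda(\bw,\bw')$ modulo $j$ with $\bw-\lambda\bw'\in j\Lambda$. The
next lemma shows that $\A$ sees $\lambda$ only through characters of small
conductor. Until the end of the proof of Lemma \ref{transfer}, constants may
depend on $l$.

\begin{lemma}\label{bessel}
Let the functions $k_j$ be continuous, supported in $[1/2,2]$ and bounded by
$1$. For $J,R\ge1$ we have, with $\psi$ running over primitive characters,
$$\sum_{0<|j|\le J}\frac{|j|}{\varphi(|j|)}\sum_{\substack{r\mid j\\r>R}}
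\sum_{\psi\bmod r}\Big|\M_\bw\sum_{[\bw,\bw']=j}\Phi(\bw)\Phi(\bw')
\psi(\lambda)k_j(\tau)\Big|\ll JR^{-1/4}+J^{2/3}.$$
\end{lemma}

\begin{proof}
We are summing over solutions of $ab'-a'b=lj$. As $1/b\sim\tau/b'$, we may take
the mean over $(a,b')$ instead of $(a,b)$, replacing $k_j(\tau)$ by
$\tau k_j(\tau)$. Put $z_1=(2lJ)^{10}$. Take $\eta$ small and then $P$ large in
terms of all the other data, and let $\cN$ be as in Lemma \ref{hooley}. Write
$a=a_0x$ and $b'=b_0y$ with $x,y\in\cN$ maximal. Large values of $x$ and $y$,
of their analogues $x',y'$ for $(a',b)$, and of the integer $e$ below carry
arbitrarily little of the means considered. So we may treat each of their
values separately.

\emph{Exchanging prime factors.} Cut $\R$ into intervals of length $\eta$. The
\emph{cell} of $x$ is the set of divisors $\tilde x$ of $xy$ such that
$\tilde x\equiv x\pmod l$ and $\log\tilde x$ lies in the same interval as
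$\log x$. Let $F_\psi(a,b')$ be the average over the cell of
$$1_\A(a_0\tilde x)\,1_\A(b_0xy/\tilde x)\,\psi(\tilde x).$$
Replacing $(a,b')$ by $(a\tilde x/x,\,b'x/\tilde x)$ preserves the equation and
the weight $1/(ab')$. It sends $\bw,\bw'$ to $D\bw,(x/\tilde x)D\bw'$, where
$D=\operatorname{diag}(\tilde x/x,1)$ is an automorphism of
$\Lambda\otimes\Z_p$ for $p\notin\cN$. No prime in $\cN$ divides $lj$. So the
exchange preserves the conditions $\bw,\bw'\in V$ and multiplies $\lambda$ by
$\tilde x/x$. The corresponding exchange between $a'$ and $b$ multiplies
$\lambda$ by $x'/\tilde x'$. Both change $\tau$ by a factor $1+O(\eta)$.

Averaging over both cells, we bound the summand by
$O(|F_\psi(a,b')F_\psi(a',b)|)$, with a total error that tends to $0$ with
$\eta$. By $2|FF'|\le|F|^2+|F'|^2$ and symmetry, we may therefore replace the
absolute value in the statement by
\begin{equation}\label{tilt}
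\M_a\M_b\,|F_\psi(a,b)|^2\,\#\{a'\in[a/3,3a]:\ a'\mid ab-lj\}.
\end{equation}

\emph{Removing the large primes of $a'$.} Put
$\nu(N)=\prod_{p\le z_1}(1-1/p)(1+v_p(N))$. We claim that \eqref{tilt} is
\begin{equation}\label{untilt}
\ll\M_a\M_b\,|F_\psi(a,b)|^2\nu(ab-lj)+lJz_1^{-1/2},
\end{equation}
where the mean is understood as a supremum over bounded truncations of $\nu$.
Let $a$ be uniform in $(s,2s]$ and $a'$ uniform in $[1,6s]$, with $s\to\infty$.
The cardinality in \eqref{tilt} is $\ll\E_{a'}a'1_{a'\mid ab-lj}$. Write
$a'=eq$, where $e$ collects the primes up to $z_1$, and write $a=a_0x$,
$b=b_0y$ as before. Condition on $e,x,y$ and on $a_0,b_0$ modulo $e$. Then
$b_0$ ranges over a set $K$ as in Lemma \ref{equi}, and $|F_\psi|^2$ is a fixed
average of products $g_1(a_0)g_2(b_0)$ with $|g_i|\le1$.

The condition $q\mid ab-lj$ forces $(q,ay)=1$, and then says that $b_0$ lies in
the class $c=lj(ay)^{-1}\bmod q$. The relative measure of this class in $K$ is
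$1/q$ times a factor which is at least $1$ and has mean $1+O(1/z_1)$. Moreover
$$\PP(d\mid q)\ll1/d,\qquad
\PP(d\mid q,\ c\equiv r\bmod d)\ll1/(d\varphi(d)).$$
These bounds hold with absolute constants for fixed $d$ as $s\to\infty$, and
with constants depending on the conditioning for all $d\le6s$. Lemma
\ref{equi}, applied to the local density of each $g_2$, now shows that the
conditional mean of $|F_\psi|^2q1_{q\mid ab-lj}$ exceeds that of $|F_\psi|^2$
by at most $O(z_1^{-1/2})$. Multiply by $e1_{e\mid ab-lj}$, whose mean is at
most $lJ$, and remove the conditioning. Since $e$ has limiting law
$e^{-1}\prod_{p\le z_1}(1-1/p)$, this gives \eqref{untilt}. The last term of
\eqref{untilt} contributes $O(1)$ in total.

\emph{Orthogonality.} Under $\M$ the pair $(x,y)$ has probability
$\asymp_{z_1}(\log P)^{-2}/(xy)$. Let $\psi,\psi'$ be primitive characters of
conductor at most $J$ such that $\psi\overline{\psi'}\chi$ is nonprincipal for
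every $\chi\bmod l$. For each $\psi$ this excludes at most $l$ characters
$\psi'$. Detect $\tilde x\equiv x\pmod l$ by characters, and average over the
translates of our partition of $\R$. Lemma \ref{hooley} shows that, for a
suitable translate, the cell averages of all these $\psi\overline{\psi'}$ tend
to $0$ in mean as $P\to\infty$. So the Gram matrix of the characters on the
cell has norm at most $2l$ outside a set of mean $o(1)$, and there
$\sum_\psi|F_\psi|^2\le2l$. The exceptional set is negligible since $\nu$ has
finite moments.

The product $ab$ has density $\nu$ on $\prod_{p\le z_1}\Z_p$. It therefore
remains to bound $\int\nu\max_{R<r\le J}S_r$, where
$$S_r(N)=\sum_{0<|j|\le J,\ r\mid j}\frac{|j|}{\varphi(|j|)}\nu(N-lj).$$
Computing one prime at a time, $\int\nu(N)\nu(N-lj)\nu(N-lj')\,dN$ is at most
$\prod(1+O(1/p))$, the product being over the $p\le z_1$ which divide
$ljj'(j-j')$. Hence
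$$\int\nu S_r^2\ll r^{1/2}(J/r)^2+(J/r)(\log2J)^{O(1)}.$$
Sum over $R<r\le J$ and take the square root.
\end{proof}

Call a bounded real function on $\N^2$ \emph{admissible} if $\gcd(a,b)$ is
bounded on its support. For admissible $F,F'$ and
$W\in C_c(\R\times(0,\infty))$ put
$$\Gamma^J_{F,F'}(W)=\frac1J\,\M_\bv F(\bv)\sum_\bw F'(\bw)\,
W\Big(\frac{\det(\bv,\bw)}J,\ \tau(\bv,\bw)\Big).$$
Given $\bv$ and the determinant, $\tau$ runs through a progression of
difference $1/\gcd(\bv)$, so this is bounded for $J\ge1$. We write
$k_T(\tau)=k(\tau/T)/T$. The next lemma is a correspondence principle in the
manner of Furstenberg. The function $\Psi$ describes $\A\times\A$ near a random
ray.

\begin{lemma}\label{sector}
{\rm(i)} As $J\to\infty$, $\Gamma^J_{F,F'}(W)$ tends to a limit
$\gamma_{F,F'}(k)$ which depends on $W$ only through
$k(\tau)=\int W(y,\tau)\,dy$.

{\rm(ii)} There is a random function $\Psi$ on $\Zh^2$, with
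$$0\le\Psi(a,b)\le f(a),\qquad\E\Psi(a,b)=f(a)f(b),$$
such that for every $\Lambda$, all residue classes $C,C'\subset\Zh^2$ and every
$k\in C_c(0,\infty)$ of integral $1$,
$$\lim_{S\to\infty}\frac1{\log S}\int_1^S
\gamma_{\Phi1_C,\Phi1_{C'}}(k_T)\frac{dT}T
=\E\int_{\overline V\cap C}\Psi\int_{\overline V\cap C'}\Psi.$$
\end{lemma}

\begin{proof}
For $g\in C_c((0,\infty)\times\R)$ and $s,\theta>0$ put
$$Z_F(g)=\sum_{a,b}F(a,b)\,g\big(a/s,\ s(b-\theta a)\big).$$
Distinct fractions $b/a$ with $a\asymp s$ differ by $\gg s^{-2}$. So the
support of $F$ has $O(J)$ points with $a\asymp s$ and $|b-\theta a|\le J/s$. In
particular $Z_F(g)$ is bounded, and uniformly continuous in $\log s$. The mean
$\E=\M_s\M_\theta$ is a state on the commutative $C^*$-algebra generated by
these functions, so we may regard them as random variables. The substitution
$x=a/s$, $y=s(b-\theta a)$ gives $\E Z_F(g)=\M F\iint g$ and
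\begin{equation}\label{second}
\E Z_F(g)Z_{F'}(g')=\M_\bv F(\bv)\sum_\bw F'(\bw)
\iint g(x,y)\,g'\Big(\tau x,\ \tau y+\frac{\det(\bv,\bw)}x\Big)dx\,dy.
\end{equation}
The dilations $s\mapsto Ts$ and the shears $\theta\mapsto\theta+y_0/s^2$
preserve $\E$. They replace $g$ by $g(x/T,Ty)$ and by $g(x,y-y_0x)$.

(i) Put $g_J(x,y)=W(y/J,x)/J$. The variables $Z_{F'}(g_J)$ are uniformly
bounded, and are asymptotically invariant under each shear as $J\to\infty$. If
$\xi$ is invariant under shears, then $g\mapsto\E\,\xi Z_{F'}(g)$ is a
shear-invariant measure, hence of the form $m(dx)\,dy$. So the projection $Z'$
of $Z_{F'}(g_J)$ on the shear-invariant variables depends only on $k$, and
$Z_{F'}(g_J)\to Z'$ weakly. Now let $g\ge0$ have integral $1$ and concentrate
at $(1,0)$. By \eqref{second}, $\E Z_F(g)Z_{F'}(g_J)$ approximates
$\Gamma^J_{F,F'}(W)$ uniformly in $J$. This proves (i), with
$\gamma_{F,F'}(k)=\lim_g\E Z_F(g)Z'$.

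(ii) If $W$ is replaced by $W(y,\tau/T)/T$, the last approximation is uniform
in $J\ge T\ge1$, and $Z'$ is replaced by its image under the dilation by $T$.
By the mean ergodic theorem,
\begin{equation}\label{ergodic}
\frac1{\log S}\int_1^S\gamma_{F,F'}(k_T)\frac{dT}T\longrightarrow
\E\,\Psi(F)\Psi(F'),
\end{equation}
where $\Psi(F)$ is the conditional expectation of $Z_F(g)$ on the events
invariant under both dilations and shears. It is the same for all $g$ of
integral $1$, because the only measures on the half plane invariant under both
are multiples of Lebesgue measure. The map $F\mapsto\Psi(F)$ is linear and
positive, and $\E\Psi(F)=\M F$. The vectors with $\gcd>D$ have mean $O(1/D)$,
so the map extends to all bounded $F$.

We show that $\Psi(F)$ is constant for $F=1_{\A\cap C_1}(a)1_{C_2}(b)$, where
$C_1,C_2$ are classes modulo $q$. Take $W\ge0$ supported in $1\le y\le2$. Fix
$a,a'$ and let $e=(a,a')$. For $b,b'\in C_2$ the determinant runs through a
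progression of difference $qe$ consisting of multiples of $e$, and each value
occurs for a set of $b$ of density $e/(qa)$. The contribution of $a,a'$ is thus
always $O(1/a)$, and it tends to $k(a'/a)/(q^2a)$ for fixed $e$. Large $e$ are
rare. Hence every admissible truncation $F_0$ of $F$ satisfies
$$\gamma_{F_0,F_0}(k_T)\le q^{-2}\,\M_a\frac{1_{\A\cap C_1}(a)}a
\sum_{a'\in\A\cap C_1}k_T(a'/a).$$
By \eqref{ergodic} and Lemma \ref{windows},
$\E\Psi(F)^2\le(q^{-1}\int_{C_1}f)^2=(\E\Psi(F))^2$, as required.

It follows that $C\mapsto\Psi(1_{(\A\times\A)\cap C})$ is almost surely
additive on residue classes and at most $\int_Cf(a)\,da\,db$. Let $\Psi(a,b)$
be its density, which is jointly measurable by martingale convergence. As $V$
is approximated in mean by periodic sets,
$\Psi(\Phi1_C)=\int_{\overline V\cap C}\Psi$, and (ii) follows from
\eqref{ergodic}.
\end{proof}

We call a measurable set $\cS\subset\Zh^2$ \emph{separated} if, for each
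$1\le l\le H$,
$$\liminf_{m\to\infty}\ m!\cdot\operatorname{meas}
\{(\bv,\bw)\in\cS^2:\ \det(\bv,\bw)\equiv l\bmod m!\}=0.$$

\begin{lemma}\label{transfer}
If $b_{n+1}-b_n>H$ for all large $n$, then $\{\Psi>0\}$ is almost surely
separated.
\end{lemma}

\begin{proof}
Fix $\Lambda$ of index $l\le H$, a smooth $k\ge0$ of integral $1$ supported in
$[1,2]$, and a small $\epsilon>0$. Let $R,m,T,M$ be sufficiently large, each in
terms of the earlier parameters. Put $Q=m!/l$,
$$\cH=\{h\equiv1\bmod Q:\ M<h\le(1+\epsilon)M\},\qquad
D_h(\bv)=1_V(\bv)\sum_{[\bv,\bw]=h}\Phi(\bw)k_T(\tau(\bv,\bw)).$$
In the last sum $\tau$ runs through a coset of $\Z$, so $D_h\ll1$. The
hypothesis gives $\M(\Phi D_1)=0$.

We claim that there is a number $\beta$ such that
\begin{equation}\label{claim}
\M(D_hD_{h'})=\beta+O(\epsilon)
\end{equation}
for all coprime $h,h'\in\cH\cup\{1\}$ with $\sum_{p\mid hh'}1/p\le m^{-1/2}$.

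Expand the left side as a sum over $\bv,\bw,\bw'$. Put $\sigma=\tau(\bv,\bw)$,
$\tau=\tau(\bw,\bw')$, $j=[\bw,\bw']$ and $J=T\max(h,h')$. Then
$$j\bv=h'\bw-h\bw',\qquad j=\sigma(h'-h\tau).$$
At a cost $O(\epsilon)$ we insert a continuous cutoff $\vartheta(\tau)$ which
is $0$ for $|\tau-1|\le2\epsilon$ and $1$ for $|\tau-1|\ge3\epsilon$. Now
$\epsilon J\ll|j|\le2J$. The vectors $\bw,\bw'$ determine $\bv$. It lies in
$\Lambda$ exactly when $h'\lambda\equiv h\pmod j$, and it is then primitive
because $(h,h')=1$. Passing from the mean over $\bv$ to the mean over $\bw$
introduces a factor $\sigma^2$. So our sum is
$$\frac1J\,\M_\bw\sum_{\bw'}\Phi(\bw)\Phi(\bw')\,W(j/J,\tau)\,
|j|\,1_{h'\lambda\equiv h\bmod j},$$
where
$$W(y,\tau)=\vartheta(\tau)k(\sigma_0)k(\sigma_0\tau)\frac{\sigma_0^2}{|y|},
\qquad\sigma_0=\frac{y\max(h,h')}{h'-h\tau}.$$
These $W$ lie in a compact family of continuous functions with a common compact
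support, determined by $k$ and $\epsilon$. They all have the same marginal
$\int W\,dy=\vartheta(\tau)\int k(\sigma_0)k(\sigma_0\tau)\sigma_0\,d\sigma_0$.
Next,
$$|j|\,1_{h'\lambda\equiv h\bmod j}=\frac{|j|}{\varphi(|j|)}1_{(j,hh')=1}
\sum_{r\mid j}\ \sum_{\psi\bmod r\text{ primitive}}
\psi(\lambda h')\overline\psi(h).$$
By Lemma \ref{bessel} the terms with $r>R$ contribute $O(\epsilon)$. For
$r\le R$ we have $\psi(h)=\psi(h')=1$. We may then replace the factor in front
of the sums by $\prod_{p\mid(j,Q)}(1-1/p)^{-1}$, at a cost
$O_\epsilon(R^2m^{-1/2})$. The resulting expression does not involve $h,h'$ and
depends only on $\bw,\bw'$ modulo $lQ$. Applying Lemma \ref{sector}(i) to each
pair of classes proves \eqref{claim}, since $J\ge T$.

Let $D$ be the average of $D_h$ over $\cH$. The conditions on $h,h'$ hold for
$(1,1)$, and fail for a proportion $O(m^{-1/2})$ of $\{1\}\times\cH$ and of
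$\cH\times\cH$. So $\M(D_1-D)^2\ll\epsilon$, and hence
$\M(\Phi D)\ll\sqrt\epsilon$. Let $M\to\infty$ using Lemma \ref{sector}(i). The
sharp cutoff in $h$ is harmless because each $D_h$ is bounded. Then average
over $T$ using Lemma \ref{sector}(ii). We obtain, for all large $m$,
$$m!\ \E\iint_{\overline V\times\overline V}\Psi(\bv)\Psi(\bw)\,
1_{\det(\bv,\bw)\equiv l\bmod m!}\ll\sqrt\epsilon.$$

A pair with $\det\equiv l\pmod{m!}$ lies in $\overline V\times\overline V$ for
one of the finitely many lattices of index $l$, unless one of the vectors is
divisible by a prime $p>m$. For fixed $\bv$ the congruence holds on a set of
$\bw$ of measure at most $l/m!$, and vice versa. So the excluded pairs
contribute $O(1/m)$, and the same expectation over all pairs tends to $0$. By
Fatou's lemma, almost surely $\{\Psi>\eta\}$ is separated for every $\eta>0$.
The bound $l/m!$ allows us to let $\eta\to0$.
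\end{proof}

\subsection*{Separated sets}
Let $\cS$ be separated. For types $u,v$ and
$x,y\in\prod_{p\le z}\Z_p^\times$, let $\cS_{u,v}(x,y)$ be the probability that
$(a,b)\in\cS$, given that its components at the primes $p\le z$ are $(ux,vy)$.
Let $\delta_\cS(u,v)$ be the mean of $\cS_{u,v}$, and let
$\widehat\cS_{u,v}(\chi_1,\chi_2)$ be its coefficient at the character
$\chi_1(x)\chi_2(y)$. Let $E_{u,v}(r)$ be the sum of
$|\widehat\cS_{u,v}(\chi_1,\chi_2)|^2$ over the pairs whose conductors have
least common multiple $r$. Thus $\sum_rE_{u,v}(r)\le1$. Finally put
$$\Theta(n)=\prod_{p\mid n}(1-p^{-1/100})^{-2}.$$
We shall use Burgess's estimate \cite{burgess}: for every $q$ and every
nonprincipal $\chi\bmod q$,
$\sum_{h\le Y}\chi(h)\ll_\epsilon Y^{1/2}q^{3/16+\epsilon}$.

\begin{lemma}\label{pair}
Let $u,v,u',v'$ be types, $G=(uv',u'v)$, $R=uvu'v'/G^2$,
$\delta=\delta_\cS(u,v)$ and $\delta'=\delta_\cS(u',v')$. Then, with
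$r_1=(r,R)$ and $r_2=r/r_1$,
$$(\delta\delta')^2(H/G)^{1/2}\ll\Theta(R)
\sum_r\sqrt{E_{u,v}(r)E_{u',v'}(r)}\ r_1^{1/5}r_2^{-1/4}.$$
\end{lemma}

\begin{proof}
The term $r=1$ equals $\delta\delta'$, so we may assume
$\delta\delta'\ge1/H$. Write $uv'=GR_1$ and $u'v=GR_2$. At the primes $p\le z$
the determinant is $G(R_1xy'-R_2x'y)$. Weighted by
$\cS_{u,v}(x,y)\cS_{u',v'}(x',y')$, the variable $R_1xy'-R_2x'y$ has the
continuous density
$$\mathcal D(h)=\sum_{\chi_1,\chi_2}\widehat\cS_{u,v}(\chi_1,\chi_2)\,
\widehat\cS_{u',v'}(\chi_2,\chi_1)\,\cJ_{\chi_1,\chi_2}(h).$$
Here $\cJ_{\chi_1,\chi_2}$ is the density of $R_1s_1-R_2s_2$ weighted by
$\chi_1(s_1)\chi_2(s_2)$, for independent uniform units $s_1,s_2$. The series
converges absolutely.

For $p>z$ and $l\le H$, consider the relation $\det(\bv,\bw)\equiv l$ on
primitive vectors modulo a power of $p$. A random step from $\bw$ to $\bv$ and
a random step back lead to $\bw+i\bv$ with $i$ uniform. Given $p\nmid i$, this
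is uniform among the vectors not parallel to $\bw$ modulo $p$. So the averaging
operator of the relation has norm $O(p^{-1/2})$ on functions of mean zero. For
a tensor product over primes $p>z$ this norm is $O(z^{-1/2})$. Vectors
divisible by such a prime have measure $O(1/z)$. As $\cS$ is separated, we
conclude that
\begin{equation}\label{vanish}
\mathcal D(h)\ll z^{-1/2}\cJ_{1,1}(h)\qquad(1\le h\le H/G).
\end{equation}

Fix $\chi_1,\chi_2$, let $r$ be the least common multiple of their conductors,
and let $\chi=\chi_1\chi_2$ modulo $r$. Then
$\cJ_{\chi_1,\chi_2}=\prod_{p\le z}\cJ_p$, where
$$\cJ_p(h)=\Big(1-\frac1p\Big)^{-2}\sum_{\xi\in\mathbb Q_p/\Z_p}
\widehat\chi_1(R_1\xi)\widehat\chi_2(-R_2\xi)e(\xi h),\qquad
\widehat\chi_i(\xi)=\int_{\Z_p^\times}\chi_i(s)e(-\xi s)\,ds.$$
If $\chi_i$ has conductor $p^k>1$ at $p$, then $\widehat\chi_i$ is supported on
the fractions of denominator $p^k$ and has modulus $p^{-k/2}$ there. Otherwise
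it is $1-1/p$, $-1/p$ or $0$ according as the denominator is $1$, $p$ or
larger.

For $p\nmid r$ we find that $\cJ_p(h)$ is $\frac p{p-1}1_{p\nmid h}$ if
$p\mid R$, and $1+(p1_{p\mid h}-1)/(p-1)^2$ if $p\nmid R$. Thus
$\prod_{p\nmid r}\cJ_p(h)=\sum_{d\mid h}w_d$, where $w_d$ is supported on
$(d,r)=1$, $\sum w_d/d=1$ and $\sum|w_d|d^{-1/2}\ll\Theta(R)$. In particular
\begin{equation}\label{main}
\sum_{h\le Y}\cJ_{1,1}(h)=Y+O(\Theta(R)Y^{1/2}).
\end{equation}

If $p^k\,\|\,r$ with $k\ge1$, only $\xi$ of denominator exactly $p^k$
contribute, since $(R_1,R_2)=1$. Therefore
$$\prod_{p\mid r}\cJ_p(h)=\kappa\,\mathcal G(h),\qquad
\mathcal G(h)=\sum_{\xi\bmod r}\overline\chi(\xi)e(\xi h/r),\qquad
|\kappa|\le\frac{r\,r_1^{1/2}}{\varphi(r)^2}.$$
Let $\chi^*\bmod q$ be the primitive character inducing $\chi$. By
\cite[Lemma 3.1.3]{miyake}, $\mathcal G(h)$ is a constant of modulus $\sqrt q$
times
$$\sum_{d\mid(h,r/q)}d\,\mu(r/qd)\,\overline{\chi^*}(r/qd)\,\chi^*(h/d).$$
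For $r>1$ this gives
$\sum_{h\le Y}\mathcal G(h)\ll_\epsilon Y^{1/2}r^{1/2+3/16+\epsilon}$. If
$q>1$ we use Burgess's estimate. If $q=1$ we use
$\sum_{d\mid r}\mu(r/d)d\lfloor Y/d\rfloor\ll\sum_{d\mid r}\min(d,Y)$. Since
$\mathcal G(dh)=\chi(d)\mathcal G(h)$ for $(d,r)=1$, we get
$$\sum_{h\le Y}\cJ_{\chi_1,\chi_2}(h)\ll
\Theta(R)Y^{1/2}r_1^{1/5}r_2^{-1/4}\qquad(r>1).$$
Sum \eqref{vanish} over $h\le H/G$, and use this bound, \eqref{main} and the
Cauchy--Schwarz inequality for each $r$. The lemma follows, because
$z^{-1/2}\le H^{-4}\delta\delta'$.
\end{proof}

For two random pairs of types, $r_1$ is usually small enough for Burgess's
exponent to give a saving. Entropy makes this precise.

\begin{lemma}\label{local}
Let $(u,v)$ be any random pair of types with finite range and with
$\delta_\cS(u,v)>0$. Put $\rho=u/v$. Let $c$ be a positive rational whose
exponent at each prime $p$ is a median of $v_p(\rho)$, and put
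$\cK=\E\log\hgt(\rho/c)-\HH(\rho)$. Then
$$\log H\le\E\log uv-\HH(\rho)-\frac\cK{20}
+8\,\E\log\frac1{\delta_\cS(u,v)}+O(\cL).$$
\end{lemma}

\begin{proof}
Let $(u',v')$ be an independent copy of $(u,v)$, and put $\rho'=u'/v'$,
$n=\hgt(\rho/c)$ and $n'=\hgt(\rho'/c)$. In the notation of Lemma \ref{pair},
$R=\hgt(\rho/\rho')=nn'/g^2$, where $g\mid(n,n')$ is the part that cancels in
the quotient. Hence
\begin{equation}\label{hg}
\E\log(H/G)=\log H-\E\log uv+\HH(\rho)+\cK-\E\log g.
\end{equation}
Summing over all rationals composed of primes up to $z$, we have
$\sum\Theta(n)^{1000}/n\ll\varpi^{-2}$. So \eqref{gibbs} gives
\begin{equation}\label{theta}
0\le1000\,\E\log\Theta(n)\le\cK+O(\cL).
\end{equation}

Next we show that
\begin{equation}\label{g}
\E\log g\le\tfrac23\cK+O(\cL).
\end{equation}
Let $Z=v_p(\rho/c)$ and $m=\E|Z|$. Since $0$ is a median of $Z$,
$$\E v_p(g)=\sum_{i\ge1}\big(\PP(Z\ge i)^2+\PP(Z\le-i)^2\big)
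\le m\min(m,1/2).$$
Apply \eqref{geo} with $y=p^{1-3m/2}$ if $p$ is large and $m\le1/\log p$, and
with $y=p^{1/8}$ otherwise. In both cases
$\E v_p(g)\log p\le\frac23(m\log p-\HH(Z))+O(1/p)$. Summing over $p\le z$ and
using subadditivity of entropy gives \eqref{g}.

Finally, put
$$B=\sum_rE_{u,v}(r)\frac{(nr,n')^{99/100}}{\Theta(nr)},$$
and define $B'$ by exchanging the two pairs. For any integer $N\ge1$, an Euler
product shows that $\sum_{\rho'}(N,n')^{99/100}/n'\le\varpi^{-2}\Theta(N)$. So
$\sum_{\rho'}B/n'\le\varpi^{-2}$ for fixed $(u,v)$, and \eqref{gibbs} for
$\rho'$ gives
\begin{equation}\label{B}
\E\log B=\E\log B'\le\cK+O(\cL).
\end{equation}
Now $g^2r_1\le g(r,n'/g)\cdot g(r,n/g)\le(nr,n')(n'r,n)$. Also $\Theta(nr)$
and $\Theta(n'r)$ are at most $\Theta(nn')\Theta(r_2)$, and
$\Theta(r_2)\ll r_2^{1/4}$. By Lemma \ref{pair} and H\"older's inequality,
$$(\delta\delta')^2(H/G)^{1/2}\ll\Theta(nn')^2\,g^{-2/5}\,(BB')^{20/99}.$$
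Square, take logarithms and expectations, and insert \eqref{hg}--\eqref{B}. The
coefficient of $\cK$ on the right is
$-1+\frac{80}{99}+\frac15\cdot\frac23+\frac8{1000}<-\frac1{20}$, and
$\cK\ge-O(\cL)$ by \eqref{theta}.
\end{proof}

Our last lemma will be applied to the exponents of $u$ and $v$ at one prime.

\begin{lemma}\label{entropy}
Let $X,Y$ be independent integer valued variables with finite range, and let
$Z=X-Y$. Let $\omega$ be any random variable, $c$ an integer valued function of
$\omega$, and $m=\E|Z-c|$. Then, for either sign and an absolute constant
$C_0$,
$$\HH(X\mid X\pm Y)-\II(Z;\omega)\le\min\big(C_0m,\ \HH(Z\mid\omega)\big).$$
\end{lemma}

\begin{proof}
Put $\ell=\HH(X\mid X\pm Y)$, $h=\HH(Z)$ and $h_1=\HH(Z\mid\omega)$. The left
side is $\ell-h+h_1$. Both $\HH(X)$ and $\HH(Y)$ lie between $\ell$ and $h$, so
the left side is at most $\min(h_1,\ell)$. By \eqref{geo} we are done unless
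$m$ is positive and smaller than any given absolute constant. Then
$h_1\ll m\log(1/m)$ is small, and we may assume $h-\ell<h_1$.

It follows that $\II(Z;X)=h-\HH(Y)$ and $\II(Z;Y)=h-\HH(X)$ are small. For an
independent copy $(X',Y')$, with $Z'=X'-Y'$,
$$\sgn(Z-Z')\big(\sgn(X-X')-\sgn(Y-Y')\big)=|\sgn(X-X')-\sgn(Y-Y')|.$$
By Pinsker's inequality the left side has small mean. The right side has mean
at least $\frac12\PP((X,Y)\ne(X',Y'))$. So, after a translation,
$\theta=\PP((X,Y)\ne(0,0))$ is small.

Let $E=(1_{X\ne0},1_{Y\ne0})$. We have $\PP(X\pm Y\ne0)\le\theta$, and given
$X\pm Y=0$ we have $E\ne(0,0)$ with probability $O(\theta^2)$. Hence
$\HH(E\mid X\pm Y)\ll\theta$. Moreover $E$ and $X\pm Y$ determine $X$ unless
$E=(1,1)$. Therefore
$$\ell\le O(\theta)+\PP(Y\ne0)\PP(X\ne0)\HH(X\mid X\ne0)
\le O(\theta)+\theta h.$$
As $h\gg\theta\log(1/\theta)$, this gives $\ell\le h/2$. So
$h<2h_1\ll m\log(1/m)$, whence $\theta\ll m$ and $\ell\ll m$.
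\end{proof}

\subsection*{The theorems}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that $b_{n+1}-b_n>H$ for all large $n$, where $H\ge4/\alpha$ is large.
It suffices to prove $\log(\alpha^2H)\le O(\cL)$.

Write $\omega$ for the sample point on which $\Psi$ depends. Choose
$(a,b,\omega)$ with density $\Psi(a,b)/\alpha_0^2$ on the set where the types
$u,v$ of $a,b$ both lie in $\cT$. From now on $\E$ refers to this law. By Lemma
\ref{sector}(ii), $a$ and $b$ are independent and identically distributed, and
$u,v$ have the law used in \eqref{alpha}. Put $I=\II(u,v;\omega)$ and
$\cS=\{\Psi>0\}$, and let $\overline\Psi$ be the mean of $\Psi$ over the
vectors of type $(u,v)$. Relative entropy is nonnegative and decreases under
coarsening, so
$$I\le\E\log\frac{\overline\Psi}{\delta(u)\delta(v)}
\le\E\log\frac{\Psi}{f(a)f(b)}\le-\E\log\Psi.$$
The last step uses $\E\log f(b)=\E\log f(a)\ge\E\log\Psi$. Jensen's inequality
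on each type gives $\E\log(\Psi\,\delta_\cS(u,v)/\overline\Psi)\ge0$. Hence
\begin{equation}\label{inside}
\E\log\frac1{\delta_\cS(u,v)}\le\E\log\Psi-\E\log\overline\Psi\le2(\Delta-I).
\end{equation}

By Lemma \ref{transfer} we may apply Lemma \ref{local} conditionally on
$\omega$. This gives a rational $c$ depending on $\omega$, and we now write
$\cK=\E\log\hgt(\rho/c)-\HH(\rho\mid\omega)$. Average over $\omega$, and use
\eqref{alpha}, \eqref{inside} and
$\HH(u,v)-\HH(\rho\mid\omega)\le\HH(u\mid u/v)+I$. We obtain
$$\log(\alpha^2H)\le14(\Delta-I)+\HH(u\mid u/v)-I-\cK/20+O(\cL).$$
On the other hand, Lemma \ref{cluster} says that
$$\log(\alpha^2H)\le-(\Delta-I)+\HH(u\mid uv)-I+O(\cL).$$
Combining the two with weights $1/15$ and $14/15$, we find that for one choice
of sign
\begin{equation}\label{final}
\log(\alpha^2H)\le\HH(u\mid uv^{\pm1})-I-\cK/300+O(\cL).
\end{equation}

Let $X_p,Y_p$ be the exponents of $p$ in $u,v$, let $Z_p=X_p-Y_p$, and let
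$\mathcal P_p$ be the list of the $X_q,Y_q$ with $q<p$. By the chain rule,
$$\HH(u\mid uv^{\pm1})\le\sum_{p\le z}\HH(X_p\mid X_p\pm Y_p,\mathcal P_p),
\qquad I\ge\sum_{p\le z}\II(Z_p;\omega\mid\mathcal P_p).$$
Given $\mathcal P_p$, the variables $X_p$ and $Y_p$ are still independent, so
Lemma \ref{entropy} applies. Put $m_p=\E|Z_p-v_p(c)|$ and
$h_p=\HH(Z_p\mid\omega)$. Since $\cK\ge\sum_p(m_p\log p-h_p)$, inequality
\eqref{final} becomes
$$\log(\alpha^2H)\le\sum_{p\le z}
\Big(\min(C_0m_p,h_p)+\frac{h_p-m_p\log p}{300}\Big)+O(\cL).$$
For $p>2e^{300C_0}$ the summand is at most $O(1/p)$, by \eqref{geo} with
$y=pe^{-300C_0}$. For the remaining primes it is at most $O(1)$, by \eqref{geo}
with $y=2^{1/301}$. As $\sum_{p\le z}1/p\ll\cL$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
There is a sequence of windows $(X,2X]$ on which the density of $\A$ tends to a
limit greater than $\alpha$. Define $f$ by unweighted averages over them. The
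proof of Lemma \ref{cluster} goes through with two changes. We choose $u_ix_i$
uniformly among its permitted values in $(X,2X]$. We let $N$ run through its
progression in $(XX',4XX']$, where $(X',2X']$ is a later window and
$X'\to\infty$. The range of $(N+i)/(u_ix_i)$ then contains $(X',2X']$ and is at
most three times as long, so \eqref{crt} holds with $3t$ in place of $t$.

Thus, if $H\ge4/\alpha$ is large and $b_{n+t}-b_n\ge H$ for all large $n$, then
$$\log(\alpha^2H/t)\le\HH(u\mid uv)+O(\cL)\le2\,\E\log\tau_2(u)+O(\cL).$$
For any $k\in\N$, Jensen's inequality gives
$$k\,\E\log\tau_2(u)\le\log\Big(\frac\varpi{\alpha_0}
\sum_{u\in\cT}\frac{\tau_2(u)^k}u\Big)\le\log(1/\alpha)+O_k(\cL).$$
So $H\le t\alpha^{-2-2/k}(\log H)^{O_k(1)}$, and it remains to take
$k>2/\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We adapt the example of \cite{crr}. Let $k$ be large. By Chebyshev's estimate
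there is $P\in[k^3,2k^3]$ such that $[P,(1+1/k)P]$ contains $2k$ primes. Group
them in $k$ pairs, and let $U$ be the set of the $2^k$ products of one prime
from each pair. Then $U\subset[P^k,eP^k]$. Let $\A$ be the set of multiples of
elements of $U$. Counting the multiples of each $u\in U$ which are divisible by
none of the other $k$ primes, we see that the density of $\A$ exceeds
$\alpha=2^k/(3P^k)$.

The set $U\cdot U$ has $t=3^k\le1/\alpha$ elements. Among any $t+1$ elements of
$\B$, two are multiples of the same element of $U\cdot U$. Hence
$$b_{n+t}-b_n\ge P^{2k}=\tfrac19(4/3)^k\,t\alpha^{-2}.$$
This proves the theorem, since $\log(1/\alpha)\asymp k\log k$. In the same way
$|U/U|=3^k$, so $\A\cap[1,N]$ has at most $9(3/4)^k\alpha^2N^2$ quotients. This
is the loss \eqref{loss}.
\end{proof}

\section{A related question}

Theorem \ref{t1} leaves a factor $(\log(2/\alpha))^C$ between the upper and
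lower bounds in Question \ref{q1}. It arises because we allow an error $O(1/p)$
at each prime $p\le z$, and we have made no attempt to keep $C$ small.

\begin{question}
Is $c(\alpha)\ll\alpha^{-2}$? Does this bound, or at least that of Theorem
\ref{t1}, hold whenever $\overline d(\A)>\alpha$?
\end{question}

By Theorem \ref{t3}, an argument which also gave a bound $O(t\alpha^{-2})$ for
$b_{n+t}-b_n$ cannot succeed. For the second part, the obstacle is Lemma
\ref{transfer}. Its proof compares elements of $\A$ whose ratio is a large
constant, and a sequence of positive upper density need not contain any such
pairs.

\begin{thebibliography}{99}

\bibitem{berczi} G. B\'erczi, \emph{On the distribution of products of members
of a sequence with positive density}, Period. Math. Hungar. 44 (2002),
137--145.

\bibitem{burgess} D. A. Burgess, \emph{On character sums and $L$-series, II},
Proc. London Math. Soc. (3) 13 (1963), 524--536.

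\bibitem{cl} J. Cilleruelo and T. H. L\^e, \emph{On a question of S\'ark\"ozy
on gaps of product sequences}, Israel J. Math. 179 (2010); arXiv:0910.1884.

\bibitem{crr} J. Cilleruelo, D. S. Ramana and O. Ramar\'e, \emph{The number of
rational numbers determined by large sets of integers}, Bull. London Math. Soc.
42 (2010); arXiv:0903.2714.

\bibitem{gw} B. Green and A. Walker, \emph{Extremal problems for GCDs}, Combin.
Probab. Comput. 30 (2021); arXiv:2012.02078.

\bibitem{ht} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University
Press, 1988.

\bibitem{km} D. Koukoulopoulos and J. Maynard, \emph{On the Duffin--Schaeffer
conjecture}, Ann. of Math. 192 (2020), 251--307.

\bibitem{maynard} J. Maynard, \emph{Small gaps between primes}, Ann. of Math.
181 (2015), 383--413.

\bibitem{miyake} T. Miyake, \emph{Modular Forms}, Springer, 1989.

\bibitem{oai} OpenAI, \emph{The joint Dickman law for consecutive integers},
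preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{sandor} C. S\'andor, \emph{On the minimal gaps between products of
members of a sequence with positive density}, Ann. Univ. Sci. Budapest.
E\"otv\"os Sect. Math. (2005), 3--7.

\bibitem{sarkozy} A. S\'ark\"ozy, \emph{Unsolved problems in number theory},
Period. Math. Hungar. 42 (2001).

\bibitem{sht} Yu. N. Shteinikov, \emph{Quotients of dense subsets of integers
and short distances between product elements}, Math. Notes 111 (2022),
132--138.

\bibitem{tao} T. Tao, \emph{The logarithmically averaged Chowla and Elliott
conjectures for two-point correlations}, Forum Math. Pi 4 (2016), e8.

\end{thebibliography}
\end{document}
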